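# Strong existence and pathwise uniqueness for the height process of a continuous state branching process with interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong existence and pathwise uniqueness for the stochastic equation of the height process of a continuous state branching process with a directed interaction. The interaction is of class $C^4$, and the branching mechanism is comparable to $\lambda^\alpha$ at infinity for some $\alpha\in(1,2]$. This includes all mechanisms with a diffusion part and finite mean, for which Li, Pardoux and Wakolbinger constructed weak solutions. It also includes the stable mechanisms, for which their change of measure is not available. The genealogical forest is therefore a function of the driving Lévy process. It is the limit of an Euler scheme, and its local times satisfy the generalized Ray–Knight theorem.

**Keywords.** Continuous state branching process, interaction, height process, local time drift, pathwise uniqueness.

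**AMS Subject Classification.** Primary 60J80, 60H10; Secondary 60J55, 60G51.

## 1 Introduction

The size of a continuous population with a directed interaction is modelled by the equations, indexed by $x\ge0$,
$$Z^x_t=x+\int_0^tf(Z^x_r)dr+\sqrt{2\beta}\int_0^t\!\!\int_0^{Z^x_r}W(dr,du)+\int_0^t\!\!\int_0^{Z^x_{r-}}\!\!\int_0^\infty z\widetilde M(dr,du,dz).\tag{1.1}$$
Here $\beta\ge0$, $W$ is a white noise, and $\widetilde M$ is a compensated Poisson measure with intensity $dr\,du\,\pi(dz)$, where $\int(z\wedge z^2)\pi(dz)<\infty$. The linear drift is included in $f$, so the branching mechanism is
$$\psi(\lambda)=\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\pi(dz).$$
We assume throughout that, for some $\alpha\in(1,2]$ and $c,C>0$,
$$c\lambda^\alpha\le\psi(\lambda)\le C\lambda^\alpha\quad(\lambda\ge1),\tag{1.2}$$
$$f\in C^4(\mathbb R_+),\qquad f(0)=0,\qquad\sup f'<\infty.\tag{1.3}$$
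If $\beta>0$, then (1.2) holds with $\alpha=2$ for every $\pi$. It also holds for stable and tempered stable mechanisms. The logistic interaction satisfies (1.3). Pathwise uniqueness for (1.1) is due to Dawson and Li [3].

Let $\xi$ be the spectrally positive Lévy process with $\mathbb Ee^{-\lambda\xi_s}=e^{s\psi(\lambda)}$. The genealogy of (1.1) is to be coded by the solution of
$$X_s=\xi_s+\int_0^s\chi(H_r)f'(L^{H_r}_r)\,dr,\qquad H\text{ is a height process of }X.\tag{1.4}$$
Here $s$ is the exploration time and $L^t_s$ is the local time of $H$ at level $t$. Height processes of Lévy processes with a random drift are defined in Section 2.2. The function $\chi:\mathbb R_+\to[0,1]$ is Lipschitz. The case of interest is $\chi\equiv1$, and a compactly supported $\chi$ serves to keep the trees finite.

**Our main result, Theorem 4.5, is that under (1.2) and (1.3) equation (1.4) has a pathwise unique strong solution, whose local times represent the flow (1.1).**

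Brownian motion with a local time drift was introduced by Norris, Rogers and Williams [10]; see also [12]. Le, Pardoux and Wakolbinger [7] and Ba and Pardoux [1] studied (1.4) for $\pi=0$, and Li, Pardoux and Wakolbinger [9] studied it for $\beta>0$ and general $\pi$. These papers use Girsanov's theorem and obtain weak solutions. As observed in [9, Section 4.3], the drift is not a Lipschitz functional of $H$. When $\beta=0$, no equivalent change of measure adds a drift while preserving $\pi$. Berestycki, Fittipaldi and Fontbona [2] allow $\beta=0$, but need a concave $f$, and they build the forest by pruning a larger one with additional Poisson marks. We know of no published strong existence result for (1.4) with nonlinear $f$. In return we ask more smoothness of $f$ than [9], and we do not treat pure jump mechanisms outside (1.2).

The jumps are the main obstacle. A small change of drift moves whole subtrees from one branch point to another, so heights are stable only in an averaged sense. Moreover, the drift is a discontinuous function of the level. We compare the masses which remain to be explored above each level. For two explorations driven by the same noise, the $L^1$ distance of these profiles is a nonnegative martingale up to a term caused by the drifts. As in Yamada and Watanabe [13], this term is controlled by a local time at zero. We first remove the drift with a scale function in the manner of Zvonkin [14], taken along the ancestral line. This works because local times are frozen below the current height, the "semi-snake property" of [2]. A logarithmic loss remains, and an argument of Osgood's type absorbs it.

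Section 2 studies height processes with a given drift. Section 3 proves the stability theorem. Section 4 constructs the solution and proves the Ray–Knight theorem.

## 2 The case of a given drift

We work in a filtration satisfying the usual conditions, in which $\xi$ is a Lévy process. Put $\bar\alpha=\alpha/(\alpha-1)$. From now on dots denote derivatives. We fix a horizon $T$ and a bound $\bar b>0$ for the drifts. Constants may depend on $\psi,T,\bar b$, and *tight* means tight uniformly in everything else. The proofs in Sections 2 and 3 apply without change to processes defined only up to a stopping time bounded by $T$.

### 2.1 The Lévy process $\xi$

By (1.2), for every $\lambda>0$,
$$\beta+\int_0^1z^2\mathbf 1_{\lambda z\le1}\pi(dz)\le C\lambda^{\alpha-2},\qquad\int_0^1z\mathbf 1_{\lambda z>1}\pi(dz)\le C\lambda^{\alpha-1}.\tag{2.1}$$
For stopping times $\sigma\le\tau\le\sigma+T$, write $\|\theta\|_\alpha=(\int_\sigma^\tau|\theta_s|^\alpha ds)^{1/\alpha}$.

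**Lemma 2.1.** *(a) Let $\theta$ be predictable with values in a separable space $L^2(\mu)$. With the supremum taken coordinatewise,*
$$\mathbb E\,\Big|\sup_{\sigma\le s\le\tau}\Big|\int_\sigma^s\theta\,d\xi\Big|\Big|_{L^2(\mu)}\le C\,\mathbb E\|\theta\|_\alpha .$$
*(b) If $\theta^1,\dots,\theta^N,\theta$ are real and predictable, $N\ge3$, $|\theta^i|\le\theta$ and $\|\theta\|_\alpha\le\delta$, then*
$$\mathbb E\max_i\sup_{\sigma\le s\le\tau}\Big|\int_\sigma^s\theta^id\xi\Big|\le C\delta\sqrt{\log N}.$$

*Proof.* Suppose $\|\theta\|_\alpha\le1$, and let $p\ge1$. Split off the jumps $z$ with $z>1$ or $p|\theta|z>1$. By (2.1), their compensated contribution has expected total variation at most $Cp^{\alpha-1}$. The remaining martingale has jumps at most $1/p$ and predictable bracket at most $C$.

With $p=1$, Doob's inequality gives (a) in this case. In general, cut the integral at the times when the running norm reaches $2^j$, $j\in\mathbb Z$, and use scaling.

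For (b), take $\delta=1$ and $p=\sqrt{\log N}$. The remaining martingales satisfy $\mathbb E\sup e^{p|M^i|}\le Ce^{Cp^2}$. Sum over $i$ and apply Jensen's inequality. ∎

### 2.2 The height process

Let $X_s=\xi_s+\int_0^sb_rdr$, where $b$ is progressively measurable and locally bounded. We take as a definition the Tanaka formula which is proved for $\beta>0$ in [9, Proposition 3.17]; see also [8].

**Definition 2.2.** A continuous adapted process $H\ge0$ with $H_0=0$ is a *height process of $X$* if there are measurable adapted fields $U_s(t)$ and $L^t_s$, $t\ge0$, with the following properties.

(H1) For all $s$, the function $U_s$ is finite, nonincreasing and right-continuous, and $U_s(t)>0$ if and only if $t<H_s$.

(H2) For all $s$, the function $t\mapsto L^t_s$ is a density of the occupation measure of $H$ on $[0,s]$.

(H3) For each $t$, a.s., $L^t$ is continuous, nondecreasing, starts at $0$, grows only on $\{H=t\}$, and
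$$U_s(t)=\int_0^s\mathbf 1_{H_r>t}\,dX_r+L^t_s.\tag{2.2}$$

Let $\rho_s$ be the measure with tail $U_s$. It describes the mass which remains to be explored along the current ancestral line. By Skorokhod's lemma,
$$L^t_s=-\inf_{r\le s}\int_0^r\mathbf 1_{H>t}\,dX,\qquad\text{in particular }L^0_s=-\inf_{r\le s}X_r.$$
Property (H2) extends to $\int_0^sF(r,H_r)dr=\int dt\int_0^sF(r,t)dL^t_r$. Thus the drift in (1.4) equals $\int_0^\infty\chi(t)f(L^t_s)dt$.

For Lipschitz $\phi$, (2.2) and the stochastic Fubini theorem give
$$d\int_{(t,\infty)}\phi\,d\rho_s=\mathbf 1_{H_s>t}\big(\phi(H_s)dX_s+\dot\phi(H_s)ds\big)+\phi(t)dL^t_s.\tag{2.3}$$
Since $dU(t)=dX$ during the excursions of $H$ above $t$, we have for $r\le s$
$$\begin{aligned}U_s(t)-U_r(t)&=X_s-X_r&&\text{if }t<\min\nolimits_{[r,s]}H,\\ U_r(t)\vee U_s(t)&\le\operatorname{osc}_{[r,s]}X&&\text{if }t\ge\min\nolimits_{[r,s]}H.\end{aligned}\tag{2.4}$$

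**Proposition 2.3.** *Suppose that $b$ takes finitely many values and, on each interval of a deterministic grid, is constant and measurable at the left endpoint. Then $X$ has a height process adapted to the filtration of $X$. For constant $b\le0$ it is the one of Duquesne and Le Gall [4].*

*Proof.* First let $b\le0$ be constant. We use [4, Sections 1.2–1.4]. Since $\int^\infty d\lambda/\psi<\infty$, the process $H$ is continuous. The exploration process $\rho$ has support $[0,H_s]$ when nonzero. It is càdlàg in total variation, with jumps $\Delta X_s\delta_{H_s}$.

By Propositions 1.3.1 and 1.3.3 there, $U(t)$ run with the clock $\int\mathbf 1_{H>t}ds$ is a copy of $X-\inf X$, and the matching copy of $-\inf X$ is the occupation density $L^t$. Consider the intervals which begin when $U(t)$ exceeds $\epsilon$ and end when it returns to $0$. On them $dU(t)=dX$. As $\epsilon\to0$, the sum of these increments converges both to $U(t)-L^t$ and to $\int\mathbf 1_{H>t}dX$. This proves (2.2).

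A positive constant drift reduces to this case by an Esscher transform, which is an equivalent change of measure on finite horizons.

Now suppose that the construction has reached a grid point, with $\rho=\mu$ of support $[0,H]$. Let $(\rho^0,H^0)$ be built from the subsequent increments of $X$, and let $-l$ be the running infimum of these increments. Remove mass $l_s$ from the top of $\mu$, and call the result $\mu_s$ and the top of its support $d_s$. As in [4, Section 1.2], set $H=d+H^0$, and let $\rho_s$ be $\mu_s$ plus $\rho^0_s$ translated by $d_s$. The process $d$ is continuous, monotone, and moves only when $\rho^0=0$. For smooth $\phi$ with $\phi(0)=0$, (2.3) for $\rho^0$ therefore gives
$$d\langle\rho^0,\phi(d+\cdot)\rangle=\phi(H)dX+\dot\phi(H)ds+\phi(d)dl,\qquad d\langle\mu_s,\phi\rangle=-\phi(d)dl.$$
Hence $d\langle\rho,\phi\rangle=\phi(H)dX+\dot\phi(H)ds$.

Let nondecreasing functions $\phi$ increase to $\mathbf 1_{(t,\infty)}$. We find that $L^t:=U(t)-\int\mathbf 1_{H>t}dX$ is nondecreasing and grows only on $\{H=t\}$. It is continuous because the jumps cancel. Fubini's theorem gives (H2). ∎

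In the rest of this section $H$ is any height process of $X$, and $|b|\le\bar b$.

**Proposition 2.4.** *Let $0<\gamma<\alpha-1$. There is a tight random constant $\mathsf K$ such that, for $r\le s\le T$ and $0\le t<H_s$,*
$$H_s\le\mathsf K,\qquad H_s-t\le\mathsf K\,U_s(t)^\gamma,\qquad|H_s-H_r|\le\mathsf K(\operatorname{osc}_{[r,s]}X)^\gamma.\tag{2.5}$$
*Moreover $\mathbb P(\sup_{s\le T}H_s>R)\le C/R$ for $R\ge2$, and this uses only the upper bound $b\le\bar b$.*

*Proof.* For $t\le y$, $\lambda\ge0$ and Lipschitz $\phi\ge0$, set
$$F=e^{-\lambda(U(t)-U(y))}\Big(1-e^{-\int_{(y,\infty)}\phi\,d\rho}\Big),\qquad\mu(y)=\mathbb E\int_0^Te^{-\lambda U_s(t)}dL^y_s.$$
The first factor of $F$ moves only when the second vanishes. By (2.3), the finite variation part of $dF$ is
$$e^{-\lambda(U(t)-U(y))-\int_{(y,\infty)}\phi\,d\rho}\,\big(\dot\phi+b\phi-\psi(\phi)\big)(H)\mathbf 1_{H>y}\,ds+\phi(y)e^{-\lambda U(t)}dL^y.$$
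With $\phi\equiv\lambda>0$ we get $(\psi(\lambda)-\bar b\lambda)\int_y^\infty\mu\le\lambda\mu(y)$. Since $\int_t^\infty\mu\le T$, it follows that
$$\int_{t+\epsilon}^\infty\mu\le Te^{-\epsilon(\psi(\lambda)/\lambda-\bar b)}.$$

Next let $\epsilon\le1$, and let $\phi$ solve $\dot\phi=c\phi^\alpha$ from $\phi(y)=C\epsilon^{-1/(\alpha-1)}$, capped at a large value $N$. Choose the constants so that $\dot\phi+\bar b\phi\le\psi(\phi)$ and the uncapped solution explodes before $y+\epsilon$. Then $F-\phi(y)\int e^{-\lambda U(t)}dL^y$ is a local supermartingale. The maximal inequality, followed by $N\to\infty$, yields
$$\mathbb P\big(\exists s\le T:\ H_s>y+\epsilon,\ \lambda U_s(t)\le1\big)\le C\epsilon^{-1/(\alpha-1)}\mu(y).$$
Taking $\lambda=t=0$, $\epsilon=1$ and averaging over $y\in[0,R-1]$ proves the last assertion.

Now take $\lambda=\epsilon^{-1/\gamma}$ and average over $y\in[t+\epsilon,t+2\epsilon]$. The probability that $H_s>t+3\epsilon$ and $U_s(t)\le\epsilon^{1/\gamma}$ for some $s\le T$ is at most $C\epsilon^{-\bar\alpha}\exp(-c\epsilon^{1-(\alpha-1)/\gamma})$. This is summable over $\epsilon=2^{-k}$ and $t\in\epsilon\mathbb N\cap[0,R]$. Monotonicity of $U_s$ gives the second inequality in (2.5), and the third follows from (2.4). ∎

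### 2.3 The local time of the height process

**Proposition 2.5.** *(a) For $|t-y|\le1$ we have $\mathbb E\sup_{s\le T}|L^t_s-L^y_s|\le C|t-y|^{1/\alpha}$. The moments of $L^t_T$ are bounded uniformly in $t$.*

*(b) $L$ has a version which is càdlàg in $t$. For each stopping time $\sigma\le T$ there is a tight $\mathsf K$ such that $\widehat L_s=L_s-L_\sigma$ satisfies, for $\sigma\le s\le T$ and $t<y$,*
$$\widehat L^t_s-\widehat L^y_s\le\mathsf K(y-t)^{1/3},\qquad\widehat L^t_s\le\mathsf K(s-\sigma)^{1/4}.$$

*Proof.* Let $M=\int_\sigma^\cdot\mathbf 1_{t<H\le y}dX$. Apply (2.2) at the last visit of $H$ to $t$ in $[\sigma,s]$, if there is one. This shows that
$$\widehat L^t_s-\widehat L^y_s\le\sup(-M).$$
For $\sigma=0$ we also have $L^y_s-L^t_s\le M_s$.

For $\lambda\ge1$, the process
$$\mathcal E=\exp\Big(-\lambda M-(\psi(\lambda)+\bar b\lambda)\int_\sigma^\cdot\mathbf 1_{t<H\le y}\,ds\Big)$$
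is a supermartingale. Hence $\log\sup\mathcal E$ has an exponential tail, and
$$\sup(-M)\le\lambda^{-1}\log\sup\mathcal E+C\lambda\int_t^yL^w_T\,dw.$$
The choice $y=\infty$, $\lambda=1$ bounds the moments of $L^t_T$. Lemma 2.1 then gives (a).

The choice $\lambda=(y-t)^{-1/2}$ bounds each $L^p$ norm of $\sup(-M)$ by $C_p(y-t)^{1/2}$. Kolmogorov's chaining argument applies to one-sided bounds, since a dyadic interval is traversed from left to right by at most two cells of each generation. Together with the bound on $\sup H$, it gives the first inequality of (b) for dyadic levels. That inequality implies the existence of one-sided limits in the level, and by (a) the right limits form a version of $L$.

Finally, averaging over $y\in[t,t+\epsilon]$ gives $\widehat L^t_s\le(s-\sigma)/\epsilon+\mathsf K\epsilon^{1/3}$. Take $\epsilon=(s-\sigma)^{3/4}$. ∎

## 3 Two height processes driven by the same noise

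In this section the derivatives of $f$ of orders $1$ to $4$ are bounded, and $g=\dot f$. Put $G_s(t)=\chi(t)g(L^t_s)$, and call $e_s=b_s-G_s(H_s)$ the *defect* of $(X,H)$. The solutions of (1.4) are the pairs with zero defect. Primes refer to a second pair driven by the same $\xi$. Constants may now also depend on $f$ and $\chi$.

### 3.1 The stability theorem

**Theorem 3.1.** *For all $T,\bar b,\varepsilon_1>0$ there is $\varepsilon>0$ with the following property. If $\zeta_0\le T$ is a stopping time, $|b|,|b'|\le\bar b$ on $[0,\zeta_0]$, and $\int_0^{\zeta_0}(|e|+|e'|)ds\le\varepsilon$, then*
$$\mathbb P\Big(\sup_{s<\zeta_0}\big(|H_s-H'_s|+|X_s-X'_s|\big)>\varepsilon_1\Big)\le\varepsilon_1.$$

We fix the exponents
$$c_0=\frac{\alpha-1}{24\bar\alpha},\qquad a_0=\frac3{c_0},\qquad\eta=\frac{\min(1/\bar\alpha,1/10)}{2a_0},\qquad\gamma=\alpha-1-\eta,$$
and make three reductions.

First, let $K$ be a large integer. For $t<0$ set $U_s(t)=K+X_s$, $L^t=0$ and $\chi(t)=\chi(0)$, and likewise for the second pair. This adds an atom at $0$ to $\rho$. The differential form of (2.2) then holds for every real $t$.

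Second, translate $(H',U',L')$ upwards by some $\varepsilon_0\in(0,\varepsilon)$, chosen so that a.s.
$$H_s\ne H'_s\quad\text{for a.e. }s.\tag{3.1}$$
Only countably many values of $\varepsilon_0$ are excluded. The integrated defects remain at most $C\varepsilon$.

Third, let $\zeta$ be the minimum of $\zeta_0$ and the first time at which one of the following fails for either pair:
$$\begin{gathered}|X_s|\le K-1,\qquad H_s\le K-1,\qquad\sup_tL^t_s\le K,\\ H_s-t\le KU_s(t)^\gamma\ \ (-1\le t<H_s),\qquad L^t_s-L^y_s\le K(y-t)^{1/3}\ \ (t<y).\end{gathered}\tag{3.2}$$
By Section 2 we can fix $K$ so that $\mathbb P(\zeta<\zeta_0)\le\varepsilon_1/2$. Constants may depend on $K$.

Write $h=H-H'$, $V=U-U'$, $\ell=L-L'$ and $\|V\|_1=\int_{-1}^\infty|V|dt$. Before $\zeta$, (3.2) gives
$$|X_s-X'_s|\le\|V_s\|_1,\qquad|h_s|^{1+1/\gamma}\le C\|V_s\|_1.\tag{3.3}$$
A *cell* of generation $k\ge0$ is an interval $[j2^{-k},(j+1)2^{-k})$. Define
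$$\|\ell\|_*=\sup_k\Big(\sum_{|I|=2^{-k}}\Big(\int_I\ell\Big)^2\Big)^{1/2},$$
where $I$ ranges over cells. This norm is at most the $L^1$ norm, so $\|\ell_s\|_*$ is continuous in $s$. Set
$$\mathcal D_s=\sup_{r\le s}\big(\|V_r\|_1+\|\ell_r\|_*\big)+\Big(\int_0^s|h_r|^\alpha dr\Big)^{1/\alpha},$$
$$\delta_n=(n!)^{-5},\qquad\tau_n=\inf\{s:\mathcal D_s\ge\delta_n\}.$$

**Proposition 3.2.** *There are numbers $p_n\to0$, not depending on the two pairs, such that whenever $\varepsilon\le\delta_{n+2}$,*
$$\mathbb P\big(\tau_n<\zeta,\ \tau_n\le\tau_{n+1}+1/n\big)\le p_n.$$

*Proof of Theorem 3.1.* Fix $n_0$, and let $\varepsilon\le\delta_{N+2}$. On $\{\tau_{n_0}<\zeta\}$, the differences $\tau_n-\tau_{n+1}$, $n\ge n_0$, have sum at most $T$. Hence
$$\sum_{n=n_0}^N\frac1n\big(\mathbb P(\tau_{n_0}<\zeta)-p_n\big)\le T.$$
The harmonic series diverges, so $\mathbb P(\tau_{n_0}<\zeta)$ is arbitrarily small if $N$ is large. Choose $n_0$ large and use (3.3). ∎

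The rest of the section proves Proposition 3.2. The symbols $o$, $o_P$ and $O_P$ refer to $n\to\infty$ and are uniform in the two pairs. Put
$$\sigma=\tau_{n+1}\wedge\zeta,\qquad\delta=n^2\delta_{n+1},\qquad\varrho=n^{-1/\bar\alpha+\eta},\qquad J=[H_\sigma-2\varrho,H_\sigma+2\varrho],$$
$$k_0=\lceil2\log_2(1/\delta_{n+1})\rceil\le Cn\log n.$$
Note that $\delta$ decays faster than every power of $n$.

### 3.2 The difference of the drifts

We have $G_s-G'_s=\Phi_s\ell_s$, where
$$\Phi_s=\chi\int_0^1\dot g\big(vL_s+(1-v)L'_s\big)dv.$$
Let $\Pi_s=\sup_E|\int_E\Phi_s\ell_s\,dt|$, the supremum being over intervals $E\subset J$. It is continuous in $s$.

Let $P_k$ denote averaging over the cells of generation $k$. For functions on $[-1,K+1)$, define
$$[\Phi]^2=\sum_{k\le k_0}2^k\|\Phi-P_k\Phi\|_{L^2}^2=\frac12\sum_{|I|\ge2^{-k_0}}\frac1{|I|^2}\iint_{I\times I}|\Phi(t)-\Phi(y)|^2dt\,dy,$$
$$\|\Phi\|_+=\sqrt{k_0}\,\|\Phi\|_\infty+[\Phi],\qquad\|m\|_E^2=\sum_{I\subset E,\ |I|\ge2^{-k_0}}\Big(\int_Im\Big)^2+2^{-k_0}\int_Em^2.$$
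Write $\|m\|_-$ when $E$ is the whole interval. Then $\|m\|_*\le\|m\|_-$.

**Lemma 3.3.** *(a) For every interval $E\subset J$, $|\int_E\Phi m|\le C\|\Phi\|_+\|m\|_E$.*

*(b) We have $\sup_{s<\zeta}[\Phi_s]=O_P(\sqrt{k_0})$, and*
$$\sup_{\sigma\le s\le\sigma+1/n,\ s<\zeta}\|\Phi_s-\Phi_\sigma\|_+=O_P(n^{-1/4}\sqrt{k_0}).$$

*Proof.* (a) Split $E$ into maximal cells of generation at most $k_0$, with at most two per generation, and a remainder of length at most $2^{1-k_0}$. On a maximal cell of generation $k$ write
$$\Phi=P_k\Phi+\sum_{j=k}^{k_0-1}(P_{j+1}-P_j)\Phi+(\Phi-P_{k_0}\Phi).$$
The function $(P_{j+1}-P_j)\Phi$ is constant on the cells of generation $j+1$. The squares of its values sum to at most $2^{j+1}\|\Phi-P_j\Phi\|_{L^2}^2$. Apply the Cauchy–Schwarz inequality to each of the three terms and to the remainder.

(b) The seminorm $[\cdot]$ is Hilbertian and is at most $C\sqrt{k_0}$ times the total variation. We have
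$$L_s-L_r=U_s-U_r-\int_r^s\mathbf 1_{H>\cdot}\,dX,$$
and by (2.4) the total variation of $U_s-U_r$ is at most $C\operatorname{osc}_{[r,s]}X$. Lemma 2.1(a) thus gives $\sup[L_s]=O_P(\sqrt{k_0})$. On the short interval it gives $\sup[\widehat L_s]=O_P(n^{-1/2}\sqrt{k_0})$, where $\widehat L_s=L_s-L_\sigma$. By Proposition 2.5, $\sup\|\widehat L_s\|_\infty=O_P(n^{-1/4})$ there. The same bounds hold for $L'$.

Since $\dot g$ has two bounded derivatives, the double integral formula gives $[\Phi_s]\le C([L_s]+[L'_s]+1)$ and
$$[\Phi_s-\Phi_\sigma]\le C\big([\widehat L_s]+[\widehat L'_s]\big)+C\big(\|\widehat L_s\|_\infty+\|\widehat L'_s\|_\infty\big)\big([L_\sigma]+[L'_\sigma]+1\big).$$
Also $\|\Phi_s-\Phi_\sigma\|_\infty\le C(\|\widehat L_s\|_\infty+\|\widehat L'_s\|_\infty)$. ∎

Let
$$\Omega_n=\{\sigma<\zeta,\ \|V_\sigma\|_1\le n\delta_{n+1},\ [\Phi_\sigma]<n\}\in\mathcal F_\sigma.$$
The jump of $\|V\|_1$ at $\sigma$ is at most $|h_\sigma|\Delta\xi_\sigma$. This has mean at most $C\delta_{n+1}$, by Lemma 2.1(a) applied to $\int_0^{\cdot\wedge\sigma}|h|d\xi$. Hence $\mathbb P(\{\sigma<\zeta\}\setminus\Omega_n)\to0$.

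From now on we argue on $\Omega_n$, and expectations carry its indicator. By (3.3) and Lemma 3.3(a),
$$|h_\sigma|=o(\varrho),\qquad\|\ell_\sigma\|_-\le C\sqrt{k_0}\,\delta_{n+1},\qquad\Pi_\sigma=o(\delta).\tag{3.4}$$

### 3.3 Removing the drift

For $t\in J$ and $y\ge t$ put
$$\phi_s(y)=\exp\Big(-\int_t^y\big(G_s(w)-G_s(t)\big)dw\Big),\qquad\phi'_s(y)=\exp\Big(-\int_t^y\big(G'_s(w)-G_s(t)\big)dw\Big).$$
The same value $G_s(t)$ is subtracted in both. Define
$$A_s(t)=\int_{(t,\infty)}\phi_s\,d\rho_s,\qquad\kappa_s(t)=\mathbf 1_{H_s>t}\,\phi_s(H_s),$$
and similarly $A'$ and $\kappa'$. Set
$$Y=A-A',\qquad\Sigma=A+A',\qquad\Xi=\kappa-\kappa',\qquad\mathcal W_s=\int_J|Y_s(t)|dt.$$

Let $\tau'$ be the first time $s\ge\sigma$ at which one of the following occurs:

1. $|H_s-H_\sigma|\vee|H'_s-H_\sigma|\ge\varrho$;
2. $[\Phi_s]\ge n$;
3. $\int_\sigma^s|h_r|^\alpha dr\ge\delta^\alpha$;
4. $\mathcal W_s\ge n^{1/10}\delta$;
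5. $\Pi_s\ge n^{9/10}\delta$.

Put $\tau=\tau'\wedge(\sigma+1/n)\wedge\zeta$. All time integrals below are over $(\sigma,\tau]$, and $\|\cdot\|_\alpha$ refers to this interval. On $J$ we have $\phi,\phi'=1+O(\varrho)$, so we may assume that they lie in $[0.9,1.1]$.

Write $A_s(t)=U_s(t)+\int_t^\infty\dot\phi_s(y)U_s(y)dy$, and apply the product rule for each $y$. The value $G_s(w)$ changes only when $H_s=w$, and then $U_s(y)=0$ for all $y\ge w$. So the time variation of $\dot\phi_s$ contributes nothing. For $A'$ the same holds, except for the variation of $G_s(t)$. Using (2.2), the occupation formula and $\dot\phi=-(G-G(t))\phi$, we obtain
$$\begin{aligned}dA&=\kappa\big(d\xi+(G(t)+e)ds\big)+dL^t,\\ dA'&=\kappa'\big(d\xi+(G(t)+e')ds\big)+dL'^t+dR,\end{aligned}\tag{3.5}$$
where
$$dR_s(t)=\Big(\int_{(t,\infty)}(y-t)\phi'_s(y)\rho'_s(dy)\Big)d_sG_s(t).$$
When $H_s=t$ we have $|Y|=A'$ above $t$. Therefore $|dR_s(t)|\le C\mathcal W_s\,dL^t_s$.

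For $t<H_s\wedge H'_s$, the definition of $\kappa$ and $\kappa'$ gives
$$|\Xi_s(t)|\le C|h_s|\sup_{t\le y\le H_s\vee H'_s}|G_s(y)-G_s(t)|+C\Big|\int_t^{H'_s}\Phi_s\ell_s\Big|\le\Theta_s,\tag{3.6}$$
with $\Theta_s=C(|h_s|+\Pi_s)$. Conditions 3 and 5 imply
$$\|\Theta\|_\alpha\le C\delta(1+n^{9/10-1/\alpha}),\qquad\varrho\|\Theta\|_\alpha=o(\delta),\qquad\Big\|\int_J|\Xi|dt\Big\|_\alpha\le C\delta.\tag{3.7}$$
Subtracting the equations (3.5), we get
$$dY=\Xi\,d\xi+dL^t-dL'^t+dq,\qquad\int_J\operatorname{Var}(q(t))\,dt=o(\delta),\tag{3.8}$$
with $q_\sigma=0$. Indeed, the terms $G(t)\Xi$, the defects and $R$ contribute at most $Cn^{-1/\bar\alpha}\delta$, $C\varepsilon$ and $Cn^{-9/10}\delta$ respectively.

Integration by parts in $Y=\int\phi\,d(\rho-\rho')+\int(\phi-\phi')d\rho'$ shows that, before $\zeta$, we have $|Y-V|\le C\int_J|V|+C\Pi$ on $J$. Hence
$$\mathcal W_\sigma=o(\delta),\qquad\int_J|V_s|dt\le C(\mathcal W_s+\Pi_s).\tag{3.9}$$

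Set $m_s(t)=\mathbf 1_J(t)\int_\sigma^s\Xi(t)d\xi$. By (3.8),
$$\ell_s=\ell_\sigma+Y_s-Y_\sigma-m_s-q_s\quad\text{on }J.\tag{3.10}$$
Let $\|m\|_E^\star$ be $\|m\|_E$ with $\sup_{s\le\tau}$ inserted in each summand and in the integrand. Since $\|\mathbf 1_J\Xi\|_-\le C\sqrt{k_0}\int_J|\Xi|+C2^{-k_0/2}$, Lemma 2.1(a) gives
$$\mathbb E\|m\|_-^\star\le C\sqrt{k_0}\,\delta.\tag{3.11}$$

With $\operatorname{sgn}0=0$, the Meyer–Itô formula [11, Chapter IV] reads
$$d|Y|=\operatorname{sgn}(Y_-)dY+d\Lambda.$$
Here $\Lambda$ is nondecreasing and its continuous part is carried by $\{Y_-=0\}$. Define
$$\Gamma(t)=\int_\sigma^\tau\mathbf 1_{\Sigma_-(t)>0}\,d\Lambda(t),\qquad\Gamma=\int_J\Gamma(t)dt.$$
The same formula shows that $\mathbb E\Gamma<\infty$.

**Lemma 3.4.** *There is a random variable $\mathcal R\ge0$ with $\mathbb E\mathcal R=o(\delta)$ such that*
$$0\le\mathcal W_s\le\int_\sigma^s|h_r|\,d\xi_r+\Gamma+\mathcal R,\qquad\sigma\le s\le\tau.$$

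*Proof.* For a nonnegative semimartingale $N$, the process $\int\mathbf 1_{N_-=0}dN$ is nondecreasing, by the Meyer–Itô formula for $N^+$. Apply this to $N=\Sigma-|Y|$. On $\{\Sigma_-=0\}$ it gives $d|Y|\le d\Sigma=dL^t+dL'^t$.

On $\{\Sigma_->0\}$, the local time $L^t$ grows only when $A=0<A'$, and symmetrically for $L'^t$. So both enter $d|Y|$ with sign $-1$. The total contribution of the local times is thus at most
$$(\mathbf 1_{H'\le t}-\mathbf 1_{H'>t})dL^t+(\mathbf 1_{H\le t}-\mathbf 1_{H>t})dL'^t.$$
Its integral over $t\in J$ is $2\cdot\mathbf 1_{H=H'}ds$, which vanishes by (3.1).

For $t$ between $H$ and $H'$ we have $\operatorname{sgn}(Y)\Xi=1+O(\varrho)$. By (3.6), therefore,
$$\int_J\operatorname{sgn}(Y)\,\Xi\,dt=|h|+O(\varrho\Theta).$$
Lemma 2.1(a) and (3.7)–(3.9) complete the proof. ∎

### 3.4 The changes of sign

We must show that $\Gamma$ is small compared with $\delta$. We first check that little of $\mathcal W$ lies close to the current height. Put
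$$\mathcal W^u_s=\int_J|Y_s|\mathbf 1_{\Sigma_s\le20u}\,dt.$$

**Lemma 3.5.** *For $u$ smaller than a fixed constant, $\mathbb E\int_\sigma^\tau\mathcal W^u_sds\le Cu(\delta+\mathbb E\Gamma)$.*

*Proof.* Let $\lambda=1/u$ and $\varpi=1-e^{-\lambda\Sigma}$. Apply the product rule to $|Y|\varpi$ and integrate over $J$. There are four kinds of terms besides the martingales.

When $L^t$ or $L'^t$ grows we have $|Y|=\Sigma$. The coefficient of these local times is then $\lambda\Sigma e^{-\lambda\Sigma}-\varpi\le0$.

The initial value and the terms in $dq$, $dR$ and $d\Lambda$ contribute at most $C\delta+\Gamma$. Here we use $\varpi\le\mathbf 1_{\Sigma>0}$ and $\lambda|Y|e^{-\lambda\Sigma}\le1$.

The bracket $[|Y|,\varpi]$ has compensator at most
$$C|\Xi|\Big(\beta\lambda+\int z(1\wedge\lambda z)\pi(dz)\Big)ds\le C\lambda^{\alpha-1}|\Xi|\,ds.$$
By (3.7) it contributes at most $C\lambda^{\alpha-1}\delta$.

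Finally, on $\{\Sigma>0\}$ we have $\kappa+\kappa'\ge1/2$. So the $ds$ term of $|Y|d\varpi$ is at most $-|Y|e^{-\lambda\Sigma}(\psi(\lambda/2)-C\lambda)\le-c\lambda^\alpha|Y|e^{-\lambda\Sigma}$.

Since $|Y|\varpi\ge0$, taking expectations gives
$$c\lambda^\alpha\,\mathbb E\iint|Y|e^{-\lambda\Sigma}dt\,ds\le C\lambda^{\alpha-1}\delta+\mathbb E\Gamma.\qquad∎$$

**Lemma 3.6.** $\mathbb E\Gamma=o(\delta)$.

*Proof.* **Step 1: the ratio of $A$ and $A'$ is far from one.** Consider the times at which $\Sigma_->0$ and $A_-\wedge A'_-\le\frac12(A_-\vee A'_-)$. Then $|Y_-|\ge\Sigma_-/3$, so $\Lambda$ grows only by jumps which change the sign of $Y$. This requires $t<H\wedge H'$, and such a jump is at most $2|\Xi|z\mathbf 1_{|\Xi|z>\Sigma_-/3}$. By (2.1), the compensator has density at most $C|\Xi|^\alpha\Sigma^{1-\alpha}+C|\Xi|$.

Put $d=H\vee H'-t$. Then $|\Xi|\le\Theta\wedge Cd$, and $\Sigma\ge cd^{1/\gamma}$ by (3.2). Hence
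$$|\Xi|^\alpha\Sigma^{1-\alpha}\le C\Theta^{(\alpha+1)/2}\,d^{(\alpha-1)/2-(\alpha-1)/\gamma}.$$
The exponent of $d$ exceeds $-1$. These times therefore contribute at most $C(n\delta)^{(\alpha+1)/2}+C\varrho\|\Theta\|_\alpha=o(\delta)$.

**Step 2: decomposition by the size of $A$ and $A'$.** Fix $t$ and a power of two $u$. Define successive intervals $(r_i,s_i]$ which start when $(A,A')$ is in $[u,4u]^2$, and end when it leaves $(u/2,8u)^2$ or at time $\tau$. Let $\nu_u(t)$ be the number of them with $r_i<\tau$. Only $u\le3K$ occurs.

As $u$ varies, these intervals cover all times not treated in Step 1, with bounded overlap. On them $dY=\Xi\,d\xi+dq$, so
$$\Lambda_{s_i}-\Lambda_{r_i}\le|Y_{s_i}-Y_{r_i}|+\Big|\int_{r_i}^{s_i}\operatorname{sgn}(Y_-)dY\Big|.$$
By Lemma 2.1(a) and (3.8),
$$\mathbb E\Gamma\le o(\delta)+C\sum_uI_u,\qquad I_u=\mathbb E\int_J\sum_i\Big(\int_{r_i}^{s_i}|\Xi_s(t)|^\alpha ds\Big)^{1/\alpha}dt.\tag{3.12}$$

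We next count the intervals. By Lemma 2.1(a), with conditional probability at least $1/2$, the process $\xi$ moves by less than $u/8$ during a time $cu^\alpha$ after $r_i$. In that case $U(t)$ and $U'(t)$ move by at most $u/4$, and the interval either lasts $cu^\alpha$ or is ended by $\tau$. Itô's formula for $e^{-\lambda U(t)}$, with $\lambda$ a large multiple of $1/u$, gives
$$\mathbb E\int_\sigma^\tau\mathbf 1_{0<U_s(t)\le9u}\,ds\le Cu^\alpha\big(1+u^{-1}\mathbb E(L^t_\tau-L^t_\sigma)\big).$$
Hence $\mathbb E\nu_u(t)\le C(1+u^{-1}\mathbb E(L^t_\tau-L^t_\sigma))$. The same argument applies conditionally from any $r_i$, where it bounds the mean number of remaining intervals by $C/u$. Consequently
$$\mathbb E\int_J\nu_u\,dt\le C\Big(\varrho+\frac1{nu}\Big),\qquad\mathbb E\int_J\nu_u^2\,dt\le\frac C{u^2}.\tag{3.13}$$

Call $(s,t)$ *active* if $s\in(r_i,s_i)$ for some $i$. By (3.2), both $H_s$ and $H'_s$ then lie in $(t,t+d_u]$, where $d_u=K(9u)^\gamma$. For fixed $s$, the active levels have measure at most $4\varrho\wedge d_u$. For fixed $t$, the active times have measure at most $Kd_u$. Note that
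$$u^{-1/\bar\alpha}d_u^{1/\alpha}=Cu^{-\eta/\alpha}\le Cu^{-\eta}.\tag{3.14}$$
For any field $\vartheta\ge0$, Hölder's inequality gives
$$\mathbb E\int_J\sum_i\Big(\int_{r_i}^{s_i}\vartheta^\alpha ds\Big)^{1/\alpha}dt\le\Big(\mathbb E\int_J\nu_u\Big)^{1/\bar\alpha}\Big(\mathbb E\iint_{\rm active}\vartheta^\alpha\Big)^{1/\alpha}.\tag{3.15}$$

**Step 3: the scales $u\ge n^{-a_0}$.** Take $\vartheta=\Theta$. By (3.7) and (3.13)–(3.15),
$$I_u\le C\big(\varrho+n^{-1/\bar\alpha}u^{-\eta}\big)\|\Theta\|_\alpha\le C\delta\,n^{a_0\eta}\big(n^{-1/\bar\alpha}+n^{-1/10}\big),$$
where $\|\Theta\|_\alpha$ is replaced by its deterministic bound. There are $O(\log n)$ such scales. By the choice of $\eta$, their sum is $o(\delta)$.

**Step 4: the scales $u<n^{-a_0}$.** We treat the two terms of (3.6) separately.

For the first, let
$$w(t)=\sup_{s<\zeta}\ \sup_{t\le y\le t+d_u}|G_s(y)-G_s(t)|\le C.$$
The last inequality in (3.2), applied on $[t,y]$ and on $[y,t+d_u]$, gives $w(t)\le Cd_u^{1/3}+C\sup_s|L^{t+d_u}_s-L^t_s|$. By Proposition 2.5(a), $\mathbb E\int_Jw\le Cd_u^{1/3}$. Then (3.13) and the Cauchy–Schwarz inequality give $\mathbb E\int_Jw^{\bar\alpha}\nu_u\le Cd_u^{1/6}/u$. By Hölder's inequality, the term $|h|w$ contributes at most
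$$\Big(\mathbb E\int_Jw^{\bar\alpha}\nu_u\Big)^{1/\bar\alpha}(d_u\delta^\alpha)^{1/\alpha}\le Cu^{-\eta}d_u^{1/(6\bar\alpha)}\delta.$$

For the second, let $\vartheta_s(t)=|\int_t^{H'_s}\Phi_s\ell_s|\le n\delta$ and $E_t=[t,t+d_u]\cap J$. If $(s,t)$ is active, then $\Sigma_s\le20u$ at all levels above $t$. By (3.10), Lemma 3.3(a) and condition 2, we have $\vartheta_s(t)\le C\mathcal W^u_s+\omega(t)$, where
$$\omega(t)=Cn\big(\|\ell_\sigma\|_{E_t}+\|m\|^\star_{E_t}\big)+C\int_{E_t}\big(|Y_\sigma|+\operatorname{Var}q\big).$$
Each point or cell is contained in $E_t$ for a set of $t$ of measure at most $d_u$. Hence $\int_J\|m\|^\star_{E_t}dt\le d_u^{1/2}\|m\|^\star_-$, and similarly for the other terms. By (3.4), (3.8), (3.9) and (3.11),
$$\mathbb E\int_J\omega\,dt\le Cn^2d_u^{1/2}\delta.$$
Lemma 3.5 and the inequality $u\le d_u$ now yield
$$\mathbb E\iint_{\rm active}\vartheta^\alpha\le C(n\delta)^{\alpha-1}d_u\,n^2d_u^{1/2}(\delta+\mathbb E\Gamma).$$

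Insert this in (3.15), use (3.13) and (3.14), and add the first term. We obtain
$$I_u\le Cn^2u^{-\eta}d_u^{1/(6\bar\alpha)}(\delta+\mathbb E\Gamma)\le Cn^2u^{c_0}(\delta+\mathbb E\Gamma),$$
because $\gamma/(6\bar\alpha)\ge2c_0$ and $\eta\le c_0$. As $a_0c_0=3$, the sum over $u<n^{-a_0}$ is at most $Cn^{-1}(\delta+\mathbb E\Gamma)$.

Thus (3.12) becomes $\mathbb E\Gamma\le o(\delta)+Cn^{-1}\mathbb E\Gamma$. Since $\mathbb E\Gamma$ is finite, the lemma follows. ∎

### 3.5 Proof of Proposition 3.2

We show that, for each of the conditions 1–5, the probability that it occurs at a time $\tau<\zeta$ tends to zero.

**Condition 1.** By (2.5) and Lemma 2.1, each height moves by $O_P(n^{-\gamma/\alpha})=o_P(\varrho)$. Now use (3.4).

**Condition 2.** This follows from Lemma 3.3(b).

**Condition 3.** Put
$$M_s=\delta^{-1}\int_\sigma^s|h|\,d\xi,\qquad\mathcal A_s=\int_\sigma^s\psi(|h|/\delta)\,dr.$$
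By Lemmas 3.4 and 3.6, $\inf_{s\le\tau}M_s\ge-o_P(1)$. If condition 3 occurs, then $\mathcal A_\tau\ge c_1$ for a constant $c_1>0$, by (1.2).

Fix $\epsilon>0$, and stop the local martingale $e^{-M-\mathcal A}$ at $\tau$ or when $M$ reaches $-\epsilon$. Since $M$ has no negative jumps, the stopped process is bounded by $e^\epsilon$ and has mean one. Therefore
$$(1-e^{-c_1})\,\mathbb P\Big(\mathcal A_\tau\ge c_1,\ \inf_{s\le\tau}M_s>-\epsilon\Big)\le1-e^{-\epsilon}.$$
Let $n\to\infty$ and then $\epsilon\to0$.

**Condition 4.** Lemmas 2.1, 3.4 and 3.6 give $\sup_{s\le\tau}\mathcal W_s=O_P(\delta)$.

**Condition 5.** By (3.10),
$$\int_E\Phi_s\ell_s=\int_E\Phi_s(\ell_\sigma+Y_s-Y_\sigma-q_s)-\int_E(\Phi_s-\Phi_\sigma)m_s-\int_E\Phi_\sigma m_s.$$
The following bounds are uniform in $E$ and in $s\le\tau$, $s<\zeta$. The first term is $O_P(\delta)$, by (3.4), (3.8) and the bound just obtained for $\mathcal W$. The second is $O_P(n^{-1/4}k_0\delta)$, by Lemma 3.3 and (3.11).

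In the third term $\Phi_\sigma$ is known at time $\sigma$, so it is a stochastic integral whose integrand is at most $C\int_J|\Xi|$. Apply Lemma 2.1(b) to the at most $C4^{k_0}$ intervals with endpoints in $2^{-k_0}\mathbb Z$. Rounding the endpoints of $E$ costs at most $C\|m\|^\star_-$. So the third term is $O_P(\sqrt{k_0}\,\delta)$.

Altogether $\sup\Pi_s=o_P(n^{9/10}\delta)$.

**Conclusion.** Outside an event of vanishing probability, none of the five conditions occurs at any $s\le\sigma+1/n$ with $s<\zeta$, and $\|m\|^\star_-\le n\delta$. For such $s$, (3.9) gives $\int_J|V_s|\le Cn\delta$.

Above $J$ we have $V_s=0$. On the lowest quarter of $J$ and below it, $V_s-V_\sigma$ is constant by (2.4). Its modulus is therefore at most $Cn\delta/\varrho\le Cn^2\delta$. The function $\ell_s-\ell_\sigma$ is supported in $J$, and (3.10) gives $\|\ell_s-\ell_\sigma\|_*\le Cn\delta$. Hence, for large $n$,
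$$\mathcal D_s\le Cn^2\delta=Cn^4\delta_{n+1}<\delta_n.\qquad∎$$

## 4 The case with interaction

### 4.1 The case of bounded derivatives

In this subsection and the next, the derivatives of $f$ of orders $1$ to $4$ are bounded.

For $\epsilon>0$ and $j\ge1$ we define an Euler scheme. Put $\bar L_s(t)=\epsilon^{-1}\int_t^{t+\epsilon}L^y_sdy$. On $(i/j,(i+1)/j]$, let the drift be
$$\chi(H_{i/j})\,g\big(\bar L_{i/j}(H_{i/j})\big),$$
rounded to $j^{-1}\mathbb Z$. Proposition 2.3 constructs the scheme recursively as a functional of $\xi$.

**Theorem 4.1.** *Equation (1.4) has a solution adapted to the filtration of $\xi$. Any solution driven by $\xi$, in any filtration, coincides with it. The Euler scheme converges to it in probability, locally uniformly, as $j\to\infty$ and then $\epsilon\to0$.*

*Proof.* Pathwise uniqueness is Theorem 3.1 with zero defects.

For the scheme we have
$$|\bar L_s(t)-\bar L_r(y)|\le\epsilon^{-1}\big(|s-r|+2\|L_T\|_\infty|t-y|\big),$$
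$$\int_0^T|\bar L_s(H_s)-L^{H_s}_s|\,ds\le\int L^t_T\sup_{s\le T}|\bar L_s(t)-L^t_s|\,dt.$$
By Propositions 2.4 and 2.5, $\int_0^T|e|ds\to0$ in probability in the stated double limit. Choose a sequence of schemes $(X^k,H^k)$ whose defects tend to zero. By Theorem 3.1 it is Cauchy for locally uniform convergence in probability. Let $(X,H)$ be the limit. Then $X-\xi$ is Lipschitz, and the drifts converge weakly in $L^2(ds)$ in probability.

Fix $t$. The local times of $H^k$ are uniformly bounded in probability, so $\mathbf 1_{H^k>t}\to\mathbf 1_{H>t}$ in $L^2(ds)$. Hence $\int\mathbf 1_{H^k>t}dX^k\to\int\mathbf 1_{H>t}dX$ locally uniformly. By Skorokhod's formula, $L^{k,t}$ and $U^k(t)$ converge in the same sense, to limits $L^t$ and $U(t)$ which satisfy (H3).

The moment bounds of Proposition 2.5 give (H2), and also $L^k_s\to L_s$ in $L^1(dt)$. Regularize $U$ from the right along rational levels. This gives a version, because $\int\mathbf 1_{H>t}dX$ is right-continuous in $t$ in probability. The second inequality of (2.5) passes to the limit and gives (H1).

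Finally, let $k\to\infty$ in
$$X^k_s=\xi_s+\int\chi(t)f(L^{k,t}_s)dt+\int_0^se^k_rdr.$$
The limit solves (1.4). By Theorem 3.1, every family of schemes with vanishing defects has this limit. ∎

### 4.2 The Ray–Knight theorem

Let $\chi$ have compact support, and put $S_x=\inf\{s:L^0_s>x\}$.

**Lemma 4.2.** *A.s. $S_x<\infty$ for all $x$. For each $a>0$, a.s. $L^a_\infty=\infty$, and $H$ spends infinite time both above and below $a$.*

*Proof.* Apply (2.3) to $\phi(t)=(e^{-2\bar bt}-e^{-2\bar bR})^+$. Since $\dot\phi+\bar b\phi\le-c$ on $[0,R)$, we get $\mathbb E\int_0^{S_x}\mathbf 1_{H<R}ds<\infty$. Thus $L^t_{S_x}<\infty$ for a.e. $t$.

Take such a $t$ beyond the support of $\chi$. In the clock $\int\mathbf 1_{H>t}ds$, the process $-L^t$ is the running infimum of a centered Lévy process, which tends to $-\infty$. So this clock is finite at $S_x$, and $S_x<\infty$.

Next let $\phi>0$ solve $\dot\phi=\psi(\phi)+\bar b\phi$ on $[0,a]$, with $\phi(a)=1$. By (2.3),
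$$\exp\Big(-\int_{(0,a]}\phi\,d\rho+\phi(0)L^0-L^a\Big)$$
is a supermartingale. Hence $\mathbb E\exp(-L^a_{S_x})\le e^{-\phi(0)x}$, and $L^a_\infty=\infty$. The occupation formula gives the last assertion. ∎

Fix $a>0$. Let $\tau^+_v$ and $\tau^-_u$ be the right-continuous inverses of $\int\mathbf 1_{H>a}ds$ and $\int\mathbf 1_{H\le a}ds$. Put
$$H^+_v=H_{\tau^+_v}-a,\qquad\xi^+_v=\int_0^{\tau^+_v}\mathbf 1_{H>a}\,d\xi,\qquad H^-_u=H_{\tau^-_u},\qquad\xi^-_u=\int_0^{\tau^-_u}\mathbf 1_{H\le a}\,d\xi,$$
and define $X^\pm$ in the same way as $\xi^\pm$. Each $\xi^\pm$ is a Lévy process with exponent $\psi$ in its time-changed filtration. Time-changing (2.2) at the levels $a+t$ shows that $(X^+,H^+)$ solves (1.4), with noise $\xi^+$ and cutoff $\chi(a+\cdot)$.

The next lemma extends [4, Proposition 1.3.1]. A related gluing of excursions is used in the Brownian case in [12, Section 3].

**Lemma 4.3.** *For all but countably many $a$, the pair $(\xi^+,H^+)$ is independent of $\{L^t_{S_x}:t\le a,\ x>0\}$.*

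*Proof.* Choose $a$ so that a.s. it is not the minimum of $H$ on an interval with rational endpoints. Then $H>a$ inside every interval skipped by $\tau^-$, and $l_u=L^a_{\tau^-_u}$ is continuous. For $t<a$, (2.2) gives
$$U_{\tau^-_u}(t)=\int_0^u\mathbf 1_{H^->t}\,dX^-+L^t_{\tau^-_u}-l_u.\tag{4.1}$$

Let $(\tilde\xi,\tilde X,\tilde H)$ be a copy of $(\xi^+,X^+,H^+)$ independent of everything else. We graft it onto $H^-$. Define
$$u(s)=\sup\{u\le s:l_u\le\tilde L^0_{s-u}\},\qquad v(s)=s-u(s).$$
Both functions are continuous, nondecreasing and unbounded, and $l_{u(s)}=\tilde L^0_{v(s)}$. If $\tilde H_{v(s)}>0$, then $u$ is locally constant and $u(s)$ is a point of increase of $l$, so that $H^-_{u(s)}=a$. Set
$$\hat H=H^-_u+\tilde H_v,\qquad\hat X=X^-_u+\tilde X_v,\qquad\hat\xi=\xi^-_u+\tilde\xi_v,$$
with $u=u(s)$ and $v=v(s)$. Then $dv=\mathbf 1_{\hat H>a}ds$.

The pairs $(u(s),v(s))$ are increasing stopping points for the right-continuous two-parameter filtration generated by $\mathcal F_{\tau^-_u}\vee\tilde{\mathcal F}_v$. Indeed, $\{u(s)\ge u\}=\{l_u\le\tilde L^0_{s-u}\}$. The process
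$$\exp\big(-\lambda(\xi^-_u+\tilde\xi_v)-(u+v)\psi(\lambda)\big)$$
is a product of independent martingales. By optional sampling on directed sets [6], $\hat\xi$ is a Lévy process with exponent $\psi$ in the stopped filtration.

Put $\hat U_s(t)=U_{\tau^-_u}(t)+\tilde U_v((t-a)^+)$. Let $\hat L^t_s$ be $L^t_{\tau^-_u}$ for $t<a$, and $\tilde L^{t-a}_v$ for $t\ge a$. Add $\tilde U_v(0)=\tilde X_v+\tilde L^0_v$ to (4.1). The terms $l_u$ and $\tilde L^0_v$ cancel, which gives (2.2) for $t<a$. For $t\ge a$, (2.2) is inherited from $\tilde H$. Properties (H1) and (H2) are inherited too, and $\hat X=\hat\xi+\int\chi f(\hat L^t)dt$.

Thus $(\hat X,\hat H)$ solves (1.4), and by Theorem 4.1 the triple $(\hat\xi,\hat X,\hat H)$ has the law of $(\xi,X,H)$. Its part above $a$ is $(\tilde\xi,\tilde H)$. Its local times at levels $t\le a$, taken at its own times $\hat S_x$, are the $L^t_{S_x}$. These two objects are independent. ∎

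**Theorem 4.4.** *For $0=x_0<x_1<\dots<x_d$, the processes $Z^i_t=L^t_{S_{x_i}}$, $1\le i\le d$, form a weak solution of the system (1.1) with drift $\chi(r)f(Z_r)$.*

*Proof.* Put $Z^0=0$, $S_{x_0}=0$ and $Y^i=Z^i-Z^{i-1}$. Take $\lambda_i$ so large that $\psi(\lambda_i)\ge\bar b\lambda_i$, and let $\theta_s=\lambda_i$ on $(S_{x_{i-1}},S_{x_i}]$. By (2.2),
$$\int_0^s\mathbf 1_{H\le t}\,dX=\rho_s((0,t])+L^t_s-L^0_s.$$
It follows that the local martingale
$$\exp\Big(-\int_0^s\theta\mathbf 1_{H\le t}\,d\xi-\int_0^s\psi(\theta)\mathbf 1_{H\le t}\,dr\Big),\qquad s\le S_{x_d},$$
is bounded by $\exp(\sum\lambda_ix_i)$. Its terminal value has mean one and equals
$$\mathcal E_t=\exp\Big(-\sum_i\Big[\lambda_i\Big(Y^i_t-Y^i_0-\int_0^t\chi\,\big(f(Z^i)-f(Z^{i-1})\big)dr\Big)+\psi(\lambda_i)\int_0^tY^i_rdr\Big]\Big).$$

Let $a$ be as in Lemma 4.3. For each fixed $z\ge0$, the local time of $H^+$ at zero takes the value $z$ at only one time, a.s. This is because $\xi^+$ has unbounded variation and the drift is bounded. By independence, the same holds for $z=Z^i_a$. Hence $\mathcal E_{a+t}/\mathcal E_a$ is the functional $\mathcal E_t$ of $H^+$, with initial masses $Z^i_a$. By Lemma 4.3 it has conditional mean one given $(Z^i_r)_{i\le d,\,r\le a}$. Boundedness and right-continuity show that $\mathcal E$ is a martingale.

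This holds for an open set of $(\lambda_i)$. So $Y$ is a semimartingale, and by analyticity of the Lévy–Khintchine exponent its characteristics are determined. The coordinate $Y^i$ has drift $\chi(f(Z^i)-f(Z^{i-1}))$, diffusion coefficient $2\beta Y^i$, and compensated jumps with intensity $Y^i\pi(dz)$. Different coordinates have zero bracket and no common jumps. These are the characteristics of the increments of (1.1). The usual representation theorem for semimartingales with given characteristics (see [5, Section III.2]) provides the driving noises on an extension of the probability space. ∎

### 4.3 The general case

We now assume only (1.2) and (1.3). A solution of (1.4) may have a finite lifetime, before which its drift is locally bounded. Put $S_\infty=\lim_{x\to\infty}S_x$. This is the time at which the whole forest has been explored, and it is infinite if $\dot f$ is bounded.

**Theorem 4.5.**

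*(a) Equation (1.4) has a solution on $[0,S_\infty)$ which is adapted to the filtration of $\xi$. Any solution driven by $\xi$, in any filtration, coincides with it as long as both are defined.*

*(b) Let $\chi$ have compact support and equal $1$ on $[0,a]$. Then $S_x<\infty$ a.s. for all $x$, and $\{L^t_{S_x}:t\le a,\ x>0\}$ has the finite-dimensional distributions of the solution $\{Z^x_t:t\le a,\ x>0\}$ of (1.1).*

*(c) Let $\chi\equiv1$, and suppose that each $Z^x$ dies out in finite time a.s. Then $S_x<\infty$ a.s., and the identity in (b) holds for all $t\ge0$.*

*Proof.* (a) Choose $f_k$ equal to $f$ on $[0,k]$, with bounded derivatives of orders $1$ to $4$ and $\sup_k\sup\dot f_k<\infty$. Let $H^k$ be the corresponding solution, and $\zeta_k$ the first time at which its maximal local time reaches $k$.

Any solution for $f$, or for $f_{k+1}$, has zero defect for $f_k$ until its maximal local time reaches $k$. Its local times are locally bounded by Proposition 2.5. Theorem 3.1 thus gives pathwise uniqueness, and shows that the $H^k$ are consistent up to the times $\zeta_k$.

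Fix $x,T,R$. By Proposition 2.4, $\mathbb P(\sup_{s\le T}H^k_s>R)\le C/R$, uniformly in $k$. Until it reaches $R$, the process $H^k$ agrees with the solution for a compactly supported cutoff equal to $\chi$ on $[0,R]$. For that solution, Theorem 4.4 and the bound $\chi f_k(z)\le Cz$ show that $e^{-Ct}L^t_{S_x}$ is a supermartingale. Hence
$$\mathbb P\Big(\sup_{t\le R}L^t_{S_x}\ge k\Big)\le xe^{CR}/k.\tag{4.2}$$
It follows that $\mathbb P(\zeta_k\le S_x\wedge T)\le C/R+xe^{CR}/k$, where $S_x$ refers to $H^k$. Let $k\to\infty$ and then $R\to\infty$. We find that the solution is defined on $[0,S_x\wedge T]$ for all $x$ and $T$.

(b) Let $\chi$ be supported in $[0,R]$. Outside the event in (4.2), $H^k$ solves the equation for $f$ up to $S_x$. Likewise, the solutions of (1.1) for $f_k$ and $f$ agree until they reach $k$. Apply Lemma 4.2, Theorem 4.4 and uniqueness for (1.1) [3, Theorem 2.1], and let $k\to\infty$.

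(c) Take a compactly supported cutoff equal to $1$ on $[0,a]$. If the local times at $S_x$ die out below level $a$, then by continuity the height stays below $a$ up to $S_x$. By (a), it then agrees up to $S_x$ with the solution for $\chi\equiv1$. By (b), the probability of this event tends to one as $a\to\infty$. ∎

**Remark 4.6.** When $\beta>0$ and $\chi\equiv1$, equation (1.4) is the system (1.6)–(1.7) of [9]. Indeed, after localization, Girsanov's theorem turns $X$ into a Lévy process with exponent $\psi$. By Proposition 2.3 and Theorem 3.1 with $f=0$, its only height process is that of [4], which is given by formula (1.6) of [9]. Under (1.3), the weak solution constructed in [9] is therefore strong and pathwise unique.
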